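\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[Hochschild cohomology and the Cartier isomorphism]{Hochschild cohomology of quantizations over $\mathbb{Z}/p^n\mathbb{Z}$ and the Cartier isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $p$-adic deformation quantization of an Azumaya algebra on a smooth affine symplectic variety $X$ in odd characteristic $p$. Tikaradze proved that the Hochschild cohomology of $A/p^nA$ is the de Rham--Witt complex $W_n\Omega^*_X$. We give a short proof which uses only the definition of this complex. Illusie's structure theory is replaced by the classical Cartier isomorphism and the identity $VF=p$, and the Stewart--Vologodsky map from Witt vectors to the center is obtained without computing with Witt addition.
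\end{abstract}

\maketitle

Fix a perfect field $\kk$ of characteristic $p>2$. Let $X=\spec R$ be a smooth affine symplectic variety over $\kk$, with Poisson bracket $\{\,,\}$. Thus $dx\mapsto\{-,x\}$ is an isomorphism $\Omega^1_R\to\Der_\kk(R)$. Fix also an Azumaya algebra $A_1$ with center $R$. By a deformation quantization of $A_1$ we mean a flat associative $W(\kk)$-algebra $A$ with $A/pA=A_1$ such that, whenever $\tilde x,\tilde y\in A$ lift $x,y\in R$, the element $p^{-1}[\tilde x,\tilde y]$ lifts $\{x,y\}$.

We write $A_n=A/p^nA$, $Z_n$ for the center of $A_n$, and $HH^*(A_n)$ for its Hochschild cohomology over $W_n(\kk)$. The purpose of this note is to give a simpler proof of the following theorem of Tikaradze \cite{Ti}.

\begin{theorem}\label{main}
Let $A$ be a deformation quantization of $A_1$. For every $n\geq1$ there is a canonical isomorphism of graded algebras
$$\phi_n:W_n\Omega^*_R\longrightarrow HH^*(A_n).$$
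It is the only ring homomorphism which carries $d$ to the Bockstein differential and is given in degree zero by
\begin{equation}\label{ghost}
(x_0,\dots,x_{n-1})\longmapsto\sum_{i=0}^{n-1}p^i\,\tilde x_i^{\,p^{n-1-i}}\bmod p^n,
\end{equation}
where $\tilde x_i\in A$ is any lift of $x_i\in R$.
\end{theorem}

On $W_n(\kk)$ the map \eqref{ghost} is the $(n-1)$-st power of Frobenius. So the $W_n(\kk)$-algebra structures on the two sides correspond up to this twist, which is trivial for $\kk=\mathbb F_p$.

The degree zero case is due to Stewart and Vologodsky \cite{SV}, who attribute the proposed map to Kaledin. The proof in \cite{Ti} has two substantial inputs. One is the fact that \eqref{ghost} is a ring homomorphism, which \cite{SV} checks using the Witt addition polynomials and the Campbell--Hausdorff formula. The other is an exact sequence for $W_n\Omega^*_R$ taken from Illusie's structure theory \cite[I.3.11]{Il}. We keep the map $\phi_n$ and the case $n=1$ from \cite{Ti}, but need neither input. The Jordan product exhibits \eqref{ghost} as a composite of Witt vector Frobenius maps. Bijectivity comes from two observations: modulo the images of $V$ and $dV$ both sides are $\Omega^*_R$, and every relation between $V$ and $dV$ in Hochschild cohomology is a consequence of $VF=p$.

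Computing a Bockstein spectral sequence by the Cartier isomorphism is a known idea; see Franjou \cite{Fr} for the de Rham complex. Closely related are the description of $W_n\Omega^*$ by cohomology modulo $p^n$ due to Katz and Illusie--Raynaud \cite[III.1]{IR}, and the Cartier criterion of \cite{BLM}. None of these results is used below. Besides the definition of $W_n\Omega^*_R$, we use three classical facts.

\begin{itemize}
\item The cup product on Hochschild cohomology is graded commutative \cite{Ge}.
\item The cup product induces an isomorphism $\bigwedge^*_R\Der_\kk(R)\simeq HH^*(R)$ \cite{HKR}.
\item The inverse Cartier operator $C^{-1}:\Omega^*_R\to H^*(\Omega^*_R,d)$, which sends $x_0\,dx_1\cdots dx_q$ to the class of $x_0^p(x_1\cdots x_q)^{p-1}dx_1\cdots dx_q$, is an additive bijection \cite[Theorem 7.2]{Ka}.
\end{itemize}

We begin with the Bockstein operations. Completing $A$ at $p$ does not change any $A_n$, so we assume that $A$ is complete. Let $(K,\delta)$ be the Hochschild cochain algebra of $A$ over $W(\kk)$, so that $(\delta a)(b)=ba-ab$ for $a\in K^0=A$. It has no $p$-torsion. Each $A_n$ is free over $W_n(\kk)$, so cochains on $A_n$ lift successively to $A_{n+1},A_{n+2},\dots$, and hence to $A$. Therefore $K/p^nK$ is the Hochschild complex of $A_n$. For $n\geq0$ put
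$$K_n=\{\alpha\in K:\delta\alpha\in p^nK\},\qquad H_n=K_n/(p^nK+\delta K).$$
Then $H_0=0$, and $H_n=HH^*(A_n)$ for $n\geq 1$. Define
$$F:H_{n+1}\to H_n,\qquad V:H_n\to H_{n+1},\qquad d:H_n\to H_n$$
on representatives by $\alpha\mapsto\alpha$, $\alpha\mapsto p\alpha$ and $\alpha\mapsto p^{-n}\delta\alpha$ respectively. It is immediate that $(H_n,d)$ is a differential graded (dg) ring, that $F$ is a ring homomorphism, and that
\begin{equation}\label{FV}
FV=p,\qquad FdV=d,\qquad V(F(x)y)=xV(y).
\end{equation}
By the last identity and the Leibniz rule, $VH_{n-1}+dVH_{n-1}$ is a dg ideal of $H_n$. The quotient
$$\overline H_n=H_n/(VH_{n-1}+dVH_{n-1})=K_n/(pK_{n-1}+p^{1-n}\delta K_{n-1})$$
is the $n$-th page of the Bockstein spectral sequence. Part (a) of the next lemma is the usual passage from one page to the next.

\begin{lemma}\label{bockstein}
Let $n\geq1$.

\textup{(a)} $F$ induces a bijection $\overline H_{n+1}\to H^*(\overline H_n,d)$.

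\textup{(b)} If $a,b\in H_n$ satisfy $Va+dVb=0$, then $a=-Fdc$ and $b=Fc$ for some $c\in H_{n+1}$.
\end{lemma}

\begin{proof}
(a) Elements of $K_{n+1}$ give cycles in $\overline H_n$. Conversely, let $\alpha\in K_n$ give a cycle, so that $p^{-n}\delta\alpha=p\beta+p^{1-n}\delta\gamma$ with $\beta,\gamma\in K_{n-1}$. Then $\alpha-p\gamma$ lies in $K_{n+1}$ and gives the same cycle. The representatives of boundaries are the elements $p\beta+p^{-n}\delta\gamma$ with $\beta\in K_{n-1}$ and $\gamma\in K_n$. Such an element lies in $K_{n+1}$ exactly when $\beta\in K_n$. So $K_{n+1}$ maps onto $H^*(\overline H_n,d)$ with kernel $pK_n+p^{-n}\delta K_n$.

(b) Represent $a,b$ by $\alpha,\beta\in K_n$. By hypothesis $p\alpha+p^{-n}\delta\beta=\delta\gamma+p^{n+1}\epsilon$ for some $\gamma,\epsilon\in K$, that is,
$$\delta(\beta-p^n\gamma)=p^{n+1}(p^n\epsilon-\alpha).$$
Take for $c$ the class of $\beta-p^n\gamma$.
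\end{proof}

Next we construct the map in degree zero. The degree zero part $B_n$ of $K_n$ is the preimage of $Z_n$ in $A$. We write $[x]$ for the Teichm\"uller lift of $x$. The statement below is contained in \cite{SV,Ti}; the point here is its proof.

\begin{lemma}\label{witt}
Formula \eqref{ghost} defines ring homomorphisms $\lambda:W_n(R)\to Z_n$. They commute with $F$ and $V$, and for $x\in R$ they satisfy
\begin{equation}\label{teich}
Fd\lambda[x]=(\lambda[x])^{p-1}\,d\lambda[x].
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in B_j$ with $j\geq1$, and let $L$ be left multiplication by $a$. Right multiplication by $a$ is $L+\delta a$. The operator $\delta a$ commutes with $L$ and is divisible by $p^j$. Since $pj\geq2j+1$, the binomial formula gives
\begin{equation}\label{power}
\delta(a^p)=(L+\delta a)^p-L^p\equiv p\,a^{p-1}\delta a\pmod{p^{2j+1}}.
\end{equation}
In particular $a^p\in B_{j+1}$.

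Equip $J=B_j/p^{j+1}A$ with the Jordan product $a\circ b=\frac12(ab+ba)$. For $a,b,c\in B_j$ we have
$$(a\circ b)\circ c-a\circ(b\circ c)=\tfrac14[b,[a,c]]\in p^{2j}A,$$
so $J$ is a commutative associative ring. It maps onto $Z_j$, and the kernel has square zero and is killed by $p$. It contains $Z_{j+1}$ as a subring, and this subring contains $pJ$ and all $p$-th powers.

The components of the Witt vector Frobenius $F:W_{m+1}(J)\to W_m(J)$ are of the form $x_i^p+p\,g_i(x_0,\dots,x_m)$, where $g_i$ is an integral polynomial. By the previous paragraph, they lie in $Z_{j+1}$ and depend only on the images of $x_0,\dots,x_m$ in $Z_j$. Hence $F$ induces a ring homomorphism $W_{m+1}(Z_j)\to W_m(Z_{j+1})$. Let $\lambda$ be the composite
$$W_n(R)=W_n(Z_1)\to W_{n-1}(Z_2)\to\cdots\to W_1(Z_n)=Z_n.$$

Let $a\in B_1$ be any lift of $x\in R$. On the commutative ring $\mathbb Z[a]\subset A$ the Jordan product is the ordinary product. So the successive images of $V^i[x]$ are represented by the iterates of $F$ on $V^i[a]\in W_n(\mathbb Z[a])$. As $F^{n-1}$ is the last ghost component, $\lambda(V^i[x])=p^ia^{p^{n-1-i}}$. Summing over $(x_0,\dots,x_{n-1})=\sum_iV^i[x_i]$ gives \eqref{ghost}.

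Compatibility with $F$ and $V$ can be read off from \eqref{ghost}, since $F(x_0,\dots,x_n)=(x_0^p,\dots,x_{n-1}^p)$ in characteristic $p$. Finally, \eqref{teich} in $H_n$ is the congruence \eqref{power} for $a^{p^{n-1}}\in B_n$, divided by $p^{n+1}$.
\end{proof}

We now recall the definition of the de Rham--Witt complex. A \emph{Witt complex} over $R$ is a projective system $(E_n)$ of graded commutative dg rings, with $E_0=0$, together with ring homomorphisms $\lambda:W_n(R)\to E^0_n$, graded ring homomorphisms $F:E_{n+1}\to E_n$, and graded additive maps $V:E_n\to E_{n+1}$. All these commute with the transition maps, $\lambda$ commutes with $F$ and $V$, and \eqref{FV} and \eqref{teich} hold. There is an initial Witt complex $M_n=W_n\Omega^*_R$, and $M_n$ is generated as a dg ring by the image of $W_n(R)$ \cite[Theorem A]{HM}. Since $\kk$ is perfect, it is also the complex defined in \cite{Il,LZ}. Since $V(1)=p$ in $W_n(R)$, the last identity in \eqref{FV} shows that $VF=p$ on $M_n$.

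The rings $H_n$ have all this structure except for transition maps. These are inessential, as Wagner has observed \cite{Wa}, and can be supplied as follows. Let $E_n=H_1\times\cdots\times H_n$, with the projections as transition maps. Define $d$ componentwise, and $\lambda$ componentwise on the truncations of a Witt vector. Put
\begin{align*}
F(h_1,\dots,h_{n+1})&=(Fh_2,\dots,Fh_{n+1}),\\
V(h_1,\dots,h_n)&=(0,Vh_1,\dots,Vh_n).
\end{align*}
By \eqref{FV} and Lemma \ref{witt}, this is a Witt complex. The last component of the canonical map $M_n\to E_n$ is a homomorphism of dg rings
$$\phi_n:M_n\to H_n$$
which extends $\lambda$, and the $\phi_n$ commute with $F$ and $V$. No other homomorphism of dg rings extends $\lambda$, because $W_n(R)$ generates $M_n$.

The Azumaya and symplectic hypotheses enter only through the next lemma. As in \cite{Ti}, it rests on the isomorphism $HH^*(A_1)\simeq HH^*(R)$ of \cite{Sc}. We include the argument because we need the form of this isomorphism.

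\begin{lemma}\label{base}
The homomorphism of dg rings $\Omega^*_R\to H_1$ extending the identity of $R$ is bijective.
\end{lemma}

\begin{proof}
Let $e\in A_1\otimes_RA_1^{op}$ be a separability idempotent. For every $A_1\otimes_\kk A_1^{op}$-module $N$ we have $HH^0(A_1,N)=e\,HH^0(R,N)$. Since $A_1\otimes_\kk A_1^{op}$ is flat over $R\otimes_\kk R$, its injective modules are injective over $R\otimes_\kk R$. Passing to derived functors, we see that restriction of cochains to $R$ identifies $HH^*(A_1)$ with $e\,HH^*(R,A_1)$, where $e$ acts on the coefficients.

As $A_1$ is a finitely generated projective $R$-module, we have $HH^*(R,A_1)=A_1\otimes_RHH^*(R)$; also $eA_1=R$. Restriction is therefore a ring isomorphism from $H_1$ onto $HH^*(R)=\bigwedge^*_R\Der_\kk(R)$. It sends $x\in R$ to $x$ and $dx$ to $\{-,x\}$. The lemma follows because the bracket is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
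It remains to show that $\phi_n$ is bijective. Let $\overline M_n$ be the quotient of $M_n$ by the dg ideal $VM_{n-1}+dVM_{n-1}$, and let $\overline\phi_n:\overline M_n\to\overline H_n$ be the induced map. The dg ring $\overline M_n$ is generated by the image of $W_n(R)/VW_{n-1}(R)=R$. So $x\mapsto[x]$ extends to a surjection of dg rings $\Omega^*_R\to\overline M_n$. Denote its composite with $\overline\phi_n$ by $\theta_n:\Omega^*_R\to\overline H_n$. By \eqref{teich} and $F[x]=[x^p]$, we have
$$F\circ\theta_{n+1}=H^*(\theta_n)\circ C^{-1}:\ \Omega^*_R\longrightarrow H^*(\overline H_n,d).$$
Here $C^{-1}$ is bijective, and so is $F$ by Lemma \ref{bockstein}(a). Starting from Lemma \ref{base}, we conclude that every $\theta_n$ is bijective. Hence every $\overline\phi_n$ is bijective. In particular so is $\phi_1=\overline\phi_1$.

Suppose that $\phi_n$ is bijective. Then $\phi_{n+1}$ maps $VM_n+dVM_n$ onto $VH_n+dVH_n$, and it is bijective on the quotients by these ideals. So $\phi_{n+1}$ is surjective, and any $z$ in its kernel has the form $z=Va+dVb$ with $a,b\in M_n$. By Lemma \ref{bockstein}(b) and the surjectivity of $\phi_{n+1}$, there is $c\in M_{n+1}$ with $\phi_n(a)=\phi_n(-Fdc)$ and $\phi_n(b)=\phi_n(Fc)$. Since $\phi_n$ is injective, $a=-Fdc$ and $b=Fc$. Therefore
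$$z=-VFdc+dVFc=-p\,dc+d(pc)=0,$$
and $\phi_{n+1}$ is bijective.
\end{proof}

We close with the application given in \cite{Ti}.

\begin{cor}
Let $Y$ be a smooth affine $W(\kk)$-scheme, let $Y_n$ be its reduction modulo $p^n$, and let $D_{Y_n}$ be the ring of crystalline differential operators on $Y_n$. Then $HH^*(D_{Y_n})\simeq W_n\Omega^*_{T^*Y_1}$ as graded rings.
\end{cor}

\begin{proof}
The ring $D_{Y_1}$ is Azumaya over the Frobenius twist of $T^*Y_1$ \cite{BMR}. The bracket induced on its center by the flat lift $D_Y$ is the standard symplectic one up to sign, by an observation of Kanel-Belov and Kontsevich (see \cite[\S1.4]{SV}). Now apply Theorem \ref{main} to $A=D_Y$. Since $\kk$ is perfect, the twist is isomorphic to $T^*Y_1$ as a scheme.
\end{proof}

\end{document}
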